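# Asymptotically exact BKT temperature and superfluid density in the two-dimensional BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Berezinskii-Kosterlitz-Thouless (BKT) temperature and the vortex-renormalized superfluid density of a two-dimensional attractive Fermi gas, without assuming a bare stiffness or a vortex core energy. Gaussian pair fluctuations are matched to the classical $|\psi|^4$ model, and vortices then enter through two known infrared constants. For a two-component gas at a narrow Feshbach resonance, the resulting equations are asymptotically exact from the BEC to the BCS regime, and give the maximum of $T_{BKT}$ in closed form. For a broad resonance and $N$ flavours they are exact through order $1/N$ at every coupling. There we find a $\ln N/N$ shift, which the mean-field stiffness misses whether or not it is renormalized by vortices. For the weakly coupled two-component gas we find how much the Nelson-Kosterlitz criterion overestimates $T_{BKT}$.

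## 1. Introduction

Pair condensation and algebraic order have been observed across the two-dimensional crossover from the Bardeen-Cooper-Schrieffer (BCS) regime to the Bose-Einstein condensate (BEC) regime [1]. Bighin and Salasnich [2] computed $T_{BKT}$ in this crossover by inserting a Landau-type superfluid density into the Kosterlitz renormalization group (RG) equations. They found that the Nelson-Kosterlitz (NK) criterion [3], applied to the bare density, gives too high a temperature. Both the Landau formula and the vortex core energy are assumptions in that calculation, so its error is unknown.

Other analytical treatments use a Gaussian-fluctuation stiffness [4], a phenomenological critical density of pairs [5], or a truncated functional RG [6]. None has a small parameter in the crossover. Controlled results are available in the extreme BCS and BEC limits [7], and the NK relation implies $T_{BKT}\le T_F/8$ [8]. For a broad resonance there are also quantum Monte Carlo data [9].

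Here we obtain $T_{BKT}$ with a controlled error throughout the crossover. We use two small parameters known from three dimensions: the width of the resonance [10] and the inverse number of flavours [11]. A direct expansion in either is infrared divergent in two dimensions. We remove the divergence by matching to a classical field theory, as was done for bosons in Refs. [12, 13], and take the classical Monte Carlo results from Refs. [13, 14].

The logarithmic fluctuation shift in the BCS limit is known from the theory of superconducting films [15]. To our knowledge, the matched equations (12)-(14) and their solutions across the crossover are new. Errors are estimated by power counting, as in Ref. [12].

## 2. Two-dimensional equation of state

We set $\hbar=k_B=1$ and consider $N$ flavours of spin-1/2 fermions with Lagrangian density

$$
\begin{aligned}
\mathcal L={}&\sum_{j=1}^N\Big[\bar\psi_{js}\Big(\partial_\tau-\frac{\nabla^2}{2m}-\mu\Big)\psi_{js}+\bar\Delta\psi_{j\downarrow}\psi_{j\uparrow}+\Delta\bar\psi_{j\uparrow}\bar\psi_{j\downarrow}\Big]\\
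&+N\bar\Delta\Big[-\frac1g+\frac{m}{4\pi\Gamma}\Big(\partial_\tau-\frac{\nabla^2}{4m}-2\mu\Big)\Big]\Delta .
\end{aligned}\tag{1}
$$

This is the two-channel model without background scattering, and $\Gamma$ is the resonance width. The model of Ref. [2] has $N=1$ and $\Gamma=\infty$. The total density $n$ defines $\epsilon_F=T_F=\pi n/Nm$.

We write $\int_{\bf k}=\int d^2k/(2\pi)^2$, $e_{\bf k}=k^2/2m-\mu$ and $G_K=1/(e_{\bf k}-i\omega)$. The symbols $\sum_K$ and $\sum_Q$ denote $T\sum_\omega\int_{\bf k}$ and $T\sum_\Omega\int_{\bf q}$, over fermionic and bosonic frequencies respectively. Bosonic sums carry the usual factor $e^{i\Omega0^+}$.

Integrating out the fermions gives an action for $\Delta$ proportional to $N$. With $\omega_Q=q^2/4m-2\mu-i\Omega$ and $n_F$ the Fermi function, its quadratic kernel per flavour is

$$
M(Q)=\frac m{4\pi}\Big[\frac{\omega_Q+\nu}{\Gamma}+\chi(Q)\Big],\tag{2}
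$$

$$
\chi(Q)=\frac{4\pi}m\int_{\bf k}\Big[\frac1{k^2/m+\epsilon_F}-\frac{1-n_F(e_{{\bf k}+{\bf q}/2})-n_F(e_{{\bf k}-{\bf q}/2})}{k^2/m+\omega_Q}\Big].\tag{3}
$$

The coupling $g$ has been traded for the detuning $\nu=-\epsilon_B+\Gamma\ln(\epsilon_F/\epsilon_B)$, where $\epsilon_B$ is the two-body binding energy. The quartic vertex between pairs with wavevectors $0$ and $Q$ is

$$
B(Q)=\sum_K G_K^2\,G_{-K}\,G_{Q-K}.\tag{4}
$$

Completing a square shows that $\hat M(Q)=M(Q)-M(0)$ satisfies

$$
{\rm Re}\,\hat M(Q)\ge\tfrac12\sum_K|G_K-G_{Q-K}^*|^2 .
$$

Only the modes near $Q=0$ can therefore become critical. Their free-energy density is

$$
N\Big[a|\Delta|^2+c|\nabla\Delta|^2+\frac b2|\Delta|^4\Big],\qquad a=M(0),\quad b=B(0).\tag{5}
$$

To find $c$, expand $-\sum_KG_KG_{Q-K}$ to order $q^2$ and integrate by parts in $e=e_{\bf k}$. The fermionic part of $c$ is

$$
\frac1{8m}\sum_K\frac{k^2}{2m}(\partial_e^2+\partial_\omega^2)\frac1{e^2+\omega^2}=\frac1{2m}\sum_K\frac{k^2/2m}{(e^2+\omega^2)^2}.
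$$

We now use $T\sum_\omega(e^2+\omega^2)^{-2}=-(2e)^{-1}\partial_e[\tanh(e/2T)/2e]$. With $x=\mu/T$ and $a_\mu=\partial a/\partial\mu$, the coefficients are

$$
b=\frac{m\,w}{2\pi T^2},\qquad c=\frac1{16\pi}\Big[\frac{4xw+t}T+\frac1\Gamma\Big],\qquad a_\mu=-\frac m{4\pi}\Big[\frac tT+\frac2\Gamma\Big],\tag{6}
$$

where

$$
w(x)=\int_{-x}^\infty\frac{(\sinh y-y)\,dy}{8y^3\cosh^2(y/2)},\qquad t(x)=\frac{\tanh(x/2)}x .\tag{7}
$$

One has $w(\infty)=2w(0)=7\zeta(3)/8\pi^2$, and $w\simeq1/8x^2$ as $x\to-\infty$. The ideal-gas density per flavour is $n_0=(mT/\pi)\,\ell(x)$, with $\ell=\ln(1+e^x)$.

## 3. Quantized vortices and superfluid density

We first put the scheme of Ref. [2] in closed form. It integrates

$$
\frac{dK}{ds}=-4\pi^3K^2y^2,\qquad \frac{dy}{ds}=(2-\pi K)y,
$$

starting from $K=J/T$ and $y=e^{-\pi^2K/4}$, where $J$ is the bare stiffness. With $u=\pi K/2$, the flow conserves $2\pi^2y^2-1/u-\ln u$, which equals $-1$ on the separatrix. The transition is therefore at

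$$
J=2uT/\pi,\tag{8}
$$

where $u=1.66$ is the root above 1 of $2\pi^2e^{-\pi u}=1/u+\ln u-1$. The NK criterion is Eq. (8) with $u=1$.

We replace Eq. (8) by the full statistical mechanics of Eq. (5), which includes amplitude fluctuations and vortex cores. Consider the energy density $|\nabla\psi|^2/2m_B-\mu_B|\psi|^2+U|\psi|^4/2$, with $m_BU\ll1$. References [13, 14] give the following results.

- In the quantum Bose gas the transition is at
$$
n_c=\frac{m_BT}{2\pi}\ln\frac{\xi_n}{m_BU},\qquad \mu_c=\frac{m_BTU}{\pi}\ln\frac{\xi_\mu}{m_BU},
$$
with $\xi_n=380\pm3$ and $\xi_\mu=13.2\pm0.4$.
- With $X=(\mu_B-\mu_c)/m_BTU$, the density is $n_c+m_BT\lambda(X)$ and the renormalized stiffness is $(2T/\pi)f(X)$. The functions $\lambda$ and $f$ are universal, and follow from Table I of Ref. [14].
- One has $f=0$ for $X<0$, and $f\simeq1+\sqrt{1.22X}$ for small $X>0$. For large $X$,
$$
f\simeq\frac\pi2\theta-\frac14,\qquad X\simeq\theta-\frac1\pi\ln(2\xi_\mu\theta).\tag{9}
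$$

The first item can be freed of the ultraviolet details of the Bose gas. For small $p$, the ideal Bose modes with $q>p$ have density $(m_BT/2\pi)\ln(2m_BT/p^2)$. Define $q_i^2=2m_B^2UT/\xi_i$ for $i=n,\mu$. Then $n_c$ is the massless Gaussian density of the modes with $q>q_n$, and $\mu_c$ is $2U$ times that of the modes with $q>q_\mu$. These statements hold for any regularization, because the tadpole is the only ultraviolet-divergent subdiagram of the classical theory.

For Eq. (5), take $\psi=\sqrt{Nc}\,\Delta$, $2m_B=1$ and $U=b/Nc^2$. This gives

$$
q_n^2=\frac{q_*^2}{\xi_n},\qquad q_\mu^2=\frac{q_*^2}{\xi_\mu},\qquad q_*^2=\frac{bT}{2Nc^2}.\tag{10}
$$

Let $q_0$ be the smaller of the thermal momentum and the scale on which $\hat M(q,0)$ stops being quadratic. Suppose that $q_*\ll q_0$, and choose $\Lambda$ between them. We write $\sum_Q^{(p)}$ for a sum that omits the static modes with $q<p$.

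Integrating out all modes except the static ones below $\Lambda$ gives, at one loop,

$$
\begin{aligned}
a_\Lambda&=a+\frac2N\sum_Q^{(\Lambda)}\frac{B(Q)}{\hat M(Q)},\\
n&=Nn_0-\sum_Q^{(\Lambda)}\frac{\partial_\mu M(Q)}{\hat M(Q)}-Na_\mu\langle|\Delta|^2\rangle_{q<\Lambda}.
\end{aligned}\tag{11}
$$

The remaining modes form the classical model with $\mu_B=-a_\Lambda/c$. By the statements above,

$$
-a_\Lambda=\frac{2b}N\int_{q_\mu<q<\Lambda}\frac T{cq^2}+\frac{bT}{2Nc}X,\qquad
N\langle|\Delta|^2\rangle_{q<\Lambda}=\int_{q_n<q<\Lambda}\frac T{cq^2}+\frac T{2c}\lambda(X).
$$

These integrals continue the sums in Eq. (11) below $\Lambda$, so $\Lambda$ cancels. The fermionic superfluid density is $4m$ times the stiffness. We obtain

$$
a+\frac2NS_\mu=-\frac{bT}{2Nc}X,\qquad S_\mu=\sum_Q^{(q_\mu)}\frac{B(Q)}{\hat M(Q)},\tag{12}
$$

$$
n=Nn_0+S_n-\frac{a_\mu T}{2c}\lambda(X),\qquad S_n=-\sum_Q^{(q_n)}\frac{\partial_\mu M(Q)}{\hat M(Q)},\tag{13}
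$$

$$
n_s=\frac{8mT}\pi f(X).\tag{14}
$$

Given $n$ and $T$, Eqs. (12) and (13) fix $\mu$ and $X$. The transition is at $X=\lambda=0$. There the equations are the one-loop Thouless criterion and the Nozières-Schmitt-Rink number equation [16], with two different infrared cutoffs.

To estimate the error at large $N$, measure lengths in units of $1/q_*$ and $\Delta$ in units of $\sqrt{T/Nc}$. The terms of Eq. (5) are then of order one. The next operators, $|\Delta|^6$, $|\Delta|^2|\nabla\Delta|^2$ and $|\nabla^2\Delta|^2$, carry a factor $1/N$, as do the loop corrections to $b$ and $c$.

These operators reach the order retained only through power-like dependence on $\Lambda$, which the full functions $M(Q)$ and $B(Q)$ already include. Using $\hat M$ in place of $M$ is a two-loop change. Up to logarithms, the relative error is thus $O(N^{-2})$ in $T_{BKT}$, and $O(N^{-1})$ in $n_s$ at fixed $X$.

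## 4. Narrow-resonance results

We now take $N=1$ and $\delta=\Gamma/\epsilon_F\ll1$. We let $T_{BKT}/\epsilon_F$ and $\epsilon_F/\epsilon_B$ be bounded below by an arbitrary fixed power of $\delta$, which admits both the BCS and the BEC regime. The symbol $\lesssim$ ignores powers of $\ln\delta$.

Define the static pair energy

$$
E_q=\frac{q^2}{4m}+\Gamma[\chi(q,0)-\chi(0)].
$$

We will show that the transition is given by

$$
\nu=2\mu-\Gamma\chi(0),\tag{15}
$$

$$
\epsilon_F=T\ln(1+e^{\mu/T})+4\Gamma\ln2+\frac{2\pi}m\int_{q>q_n}\frac1{e^{E_q/T}-1},\tag{16}
$$

with relative error $\lesssim\delta^{1/2}$ in $T_{BKT}$, uniformly in the detuning.

In terms of $D^{-1}=-i\Omega+E_q+\Gamma[\chi(q,\Omega)-\chi(q,0)]$, Eqs. (12) and (13) at $X=0$ read

$$
\nu-2\mu+\Gamma\chi(0)+2\Big(\frac{4\pi\Gamma}m\Big)^2\sum_Q^{(q_\mu)}BD=0,\qquad
n=n_0+\sum_Q^{(q_n)}(2-\Gamma\partial_\mu\chi)D .\tag{17}
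$$

If $T$ is of order $\epsilon_F$ up to logarithms, the terms dropped in Eqs. (15) and (16) are regular corrections of order $\Gamma/T\lesssim\delta$.

It remains to treat $T\ll\mu\simeq\epsilon_F$. Here

$$
\chi(0)=\ln\frac{\pi^2T^2}{2e^{2\gamma}\mu\epsilon_F},
$$

where $\gamma$ is Euler's constant. After $\mu$ is eliminated, the right side of Eq. (16) grows with $\ln T$ at a rate $\gtrsim T+\Gamma$. It therefore suffices to bound the neglected energies by $\delta^{1/2}(T+\Gamma)$.

Let $v=k_F/m$ be the Fermi velocity. For $q\ll k_F$ and $|\Omega|\ll\mu$, integration over $e_{\bf k}$ and the angle gives

$$
\chi(Q)-\chi(0)=2\sum_{l\ge0}\Bigg\{\frac1{l+\frac12}-\Big[\Big(l+\frac12+\frac{|\Omega|}{4\pi T}\Big)^2+\Big(\frac{vq}{4\pi T}\Big)^2\Big]^{-1/2}\Bigg\}.
$$

The same integration applies to $B$, where the terms with frequencies $\pm\omega$ cancel at leading order for $|\omega|<|\Omega|$. Hence

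$$
\begin{gathered}
E_q\gtrsim\frac{q^2}m+\frac{\Gamma v^2q^2}{(T+vq)^2},\qquad
|\chi(q,\Omega)-\chi(q,0)|\lesssim\frac{|\Omega|}{T+vq},\\
|B|\lesssim\frac m{(T+|\Omega|)(T+vq+|\Omega|)} .
\end{gathered}\tag{18}
$$

**Validity of the matching.** Here $q_0\sim T/v$. Equations (6) and (10) give $q_*^2/q_0^2\lesssim\min(T/\epsilon_F,\Gamma/T)\le\delta^{1/2}$, so a cutoff $\Lambda$ exists.

**Thouless criterion.** Use $|D|\le1/E_q$ and split the momentum integral at $q=T/v$. The last term of the first equation in (17) is then

$$
\lesssim\frac{\Gamma^2}m\int_{q_\mu}\frac{q\,dq}{(T+vq)E_q}\lesssim\Gamma\min\Big(\frac T{\epsilon_F},\frac\Gamma T\Big)+\frac{\Gamma^2}{mv}\sqrt{\frac m\Gamma}\lesssim\Gamma\delta^{1/2}.\tag{19}
$$

Momenta $q\gtrsim k_F$ add only $\Gamma^2/\epsilon_F$. This gives Eq. (15).

Each further pair line on a fermion loop costs the integral (19) divided by $\Gamma$. It also shifts the fermion energies by $O(\Gamma)$, which changes $\chi$ by $O(\delta)$. The loop parameter is therefore $\delta^{1/2}$.

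**Number equation.** Expand $D$ about $D_0=1/(E_q-i\Omega)$. By Eq. (18), the expansion parameter is $\lesssim\Gamma/(T+vq)$.

- The zeroth order gives the Bose integral in Eq. (16).
- The second order contributes $\lesssim\Gamma^2/v^2\sim m\Gamma\delta$ to the density. So does the region $vq\lesssim\Gamma$, where the expansion can fail.
- At first order, momenta below $q_1=\sqrt{m(T+\Gamma)}$ contribute $\lesssim\Gamma q_1/v\lesssim m\delta^{1/2}(T+\Gamma)$.
- Above $q_1$ we may set $T=0$ and $E_q=q^2/4m$ in the first-order term, with an error of the same size.

What remains is $n_1=-\partial_\mu{\cal E}$ at $\nu=2\mu$, where ${\cal E}$ is the energy shift of the Fermi sea due to virtual molecules:

$$
{\cal E}=-\frac{4\pi\Gamma}m\int_{k<k_F}\int_{k'<k_F}\frac1{\nu-|{\bf k}-{\bf k}'|^2/4m}.
$$

The derivative puts one momentum on the Fermi circle. In polar coordinates $(k_F\rho,\varphi)$ centred on that point,

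$$
n_1=\frac{4m\Gamma}{\pi^2}\int_{-\pi/2}^{\pi/2}d\varphi\int_0^{2\cos\varphi}\frac{\rho\,d\rho}{4-\rho^2}=\frac{4m\Gamma}\pi\ln2 .
$$

This completes the derivation of Eq. (16).

**Closed forms.** On the BCS side, where $T_{BKT}<\Gamma$, the Bose integral is negligible and

$$
T_{BKT}=\frac1{16}\,\frac{\sqrt2\,e^\gamma}\pi\,\epsilon_F\,e^{-(\nu-2\epsilon_F)/2\Gamma}.\tag{20}
$$

This is one sixteenth of the mean-field value, however narrow the resonance.

For fixed $\nu<2\epsilon_F$, which covers the crossover and the BEC regime, $E_q\simeq q^2/4m$ and $c\simeq1/16\pi\Gamma$. Restoring $X$ in Eq. (13), we find

$$
\frac{T_F}T=\ln(1+e^x)+2\ln\frac{\xi_nT^2}{16\pi\,w(x)\,\Gamma^2}+4\pi\lambda(X),\qquad x=\frac\nu{2T}.\tag{21}
$$

At $\lambda=0$ this gives $T_{BKT}$. Together with Eq. (14) it gives $n_s(T)$ for all $T\gg\sqrt{\Gamma\epsilon_F}$, where the fermionic gap is small compared with $T$.

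The transition temperature is largest where $\ln(1+e^x)-2\ln w(x)$ is smallest. Using $w=w(0)+x/48-x^3/720+17x^5/134400-\dots$, this happens at $x=0.50$, where $w=0.0635$. Solving Eq. (21) with the Lambert function $W$ gives

$$
T_{BKT}^{\max}=\frac{T_F}{4\,W(3.48\,\epsilon_F/\Gamma)}\qquad\text{at}\quad\nu\simeq1.0\,T_{BKT}^{\max}.\tag{22}
$$

For example, $\delta=10^{-3}$ gives $0.040\,T_F$.

Equation (21) provides a test of Eq. (8). Evaluate the bosonic Landau term of Ref. [2] with the Bogoliubov spectrum at the molecular density $n_B$. The normal density of molecules is then $(m_BT/2\pi)[1+\ln(T/2n_BU)]$ [14], with $m_B=2m$.

In Eq. (21), this amounts to replacing $\xi_n=380$ by $\pi e^{4u+1}/d$, where $d=2\pi n_B/m_BT$. The replacement is $466/d$ for the NK criterion and $6.4\times10^3/d$ for the RG equations. Both have the right leading logarithm, but both contain a spurious term $\ln d$.

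## 5. Broad-resonance results

We now set $\Gamma=\infty$ and take $N$ large. The mean-field transition $(T_0,\mu_0)$ solves $a=0$ and $Nn_0=n$. All coefficients below are evaluated there.

Let $\phi=1/(1+e^{-x})$, so that $\kappa=\partial_\mu n_0=m\phi/\pi$. Dimensional analysis gives $T\partial_Ta+\mu a_\mu=m/4\pi$, and at fixed $n_0$ one has $d\mu/dT=x-\ell/\phi$. The temperature derivative of $a$ at fixed density is therefore

$$
\dot a=\frac m{4\pi T}\Big(1+\frac{t\ell}\phi\Big).
$$

Linearizing Eqs. (12) and (13) and eliminating $\mu-\mu_0$ gives

$$
T=T_0-\frac1{N\dot a}\Big[2S_\mu-\frac{a_\mu}\kappa S_n+\frac{T_0}{2c}\Big(bX+\frac{a_\mu^2}\kappa\lambda(X)\Big)\Big].\tag{23}
$$

At $X=0$ this is $T_{BKT}$ through order $1/N$, for every $\epsilon_B/\epsilon_F$.

The sums depend on $N$ only through the cutoffs (10). Up to $N$-independent terms,

$$
S_\mu=\frac{bT_0}{4\pi c}\ln N,\qquad S_n=-\frac{a_\mu T_0}{4\pi c}\ln N .
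$$

With $Z=(4xw+t)(\phi+t\ell)$, Eq. (6) then gives

$$
\frac{T_{BKT}}{T_0}=1-A\,\frac{\ln N}N+O\Big(\frac1N\Big),\qquad A=\frac{16w\phi+t^2}Z .\tag{24}
$$

In the BCS limit $A\to2T_0/\epsilon_F$, in agreement with Ref. [15]. At $\epsilon_B=2.54\,\epsilon_F$, where $\mu_0=0$,

$$
A=\frac{1+14\zeta(3)/\pi^2}{1+\ln2}=1.60 .
$$

The sums cancel in the distance from the transition. The renormalized superfluid density thus has the closed parametric form

$$
n_s=\frac{8mT}\pi f(X),\qquad 1-\frac T{T_{BKT}}=\frac{2\pi}N\,\frac{8w\phi X+t^2\lambda(X)}Z .\tag{25}
$$

For comparison, mean-field theory has $J=TX$ and $\lambda=X$. Equation (8) with this stiffness gives a shift $4u(8w\phi+t^2)/NZ$. The true shift exceeds it by a factor that lies asymptotically between $\ln N/4u$ and $\ln N/2u$. No core energy that is a fixed multiple of $J$ can make up this factor.

**The maximum.** Equation (24) is not uniform at strong binding, but Eqs. (12) and (13) still apply there. Let $z=e^{\mu/T}\ll1$. Up to relative corrections of order $z$,

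$$
\hat M=\frac m{4\pi}\ln\frac{\omega_Q}{2|\mu|},\qquad \frac b{c^2}=64\pi m .
$$

The function $-\partial_\mu M/\hat M$ has a pole at $i\Omega=q^2/4m$, where it behaves as $2/(q^2/4m-i\Omega)$. Its branch cut has thermal weight $z^2$.

Thus $S_n$ is twice the density of ideal bosons of mass $2m$ with $q^2>32\pi mT/N\xi_n$. Equation (12) gives $z\simeq e^{-\epsilon_B/2T}$. For $z=O(\ln N/N)$, Eq. (13) becomes

$$
\frac{T_F}{T_{BKT}}=e^{-\epsilon_B/2T_{BKT}}+\frac2N\ln\frac{\xi_nN}{8\pi}.\tag{26}
$$

The relative error is $O(1/N)$, up to powers of $\ln N$ and $\ln(\epsilon_B/T)$. At still larger binding, the logarithmic decrease of the dimer coupling slowly lowers $T_{BKT}$ [7]. The maximum is therefore

$$
T_{BKT}^{\max}\simeq\frac{N\,T_F}{2\ln(15.1\,N)} .\tag{27}
$$

For $N$ flavours the bound of Ref. [8] is $NT_F/8$, so it is too high by a factor that grows logarithmically with $N$.

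**Two components at weak coupling.** For $N=1$ and $T\ll\epsilon_F$, one has $q_*^2/q_0^2\sim T/\epsilon_F$, so the matching holds again. We use the standard result that a weakly paired Fermi liquid obeys BCS theory for quasiparticles of mass $m^*$ [17]. All corrections in $1/\ln(\epsilon_F/\epsilon_B)$ are then absorbed into $T_0$, $m^*$ and the normalization of $\Delta$.

This gives $\dot a=m^*/2\pi T$ and $c/b=k_F^2/4m^{*2}$, while the term in $\lambda$ is suppressed by $(T/\epsilon_F)^2$. With $\epsilon_F^*=k_F^2/2m^*$, Eqs. (12) and (14) become

$$
n_s=\frac{8mT}\pi\,f\Big[\frac{\epsilon_F^*}{2\pi T}\Big(1-\frac T{T_{BKT}}\Big)\Big].\tag{28}
$$

This holds near $T_{BKT}$ to all orders in the Fermi-liquid interaction.

Suppose that $n_s$ is known exactly at a temperature $T_1$, and set $\theta_1=n_s(T_1)/4mT+1/2\pi$, with $1\ll\theta_1\ll\sqrt{\epsilon_F/T}$. Take as the bare stiffness the straight line through this point with the mean-field slope, $df/dX=\pi/2$. By Eq. (9), this line reaches $f=u$ at

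$$
X=-\frac1\pi\Big[\ln(2\xi_\mu\theta_1)-\frac12-2u\Big].
$$

The temperature $T_u$ predicted by Eq. (8) therefore satisfies

$$
T_u-T_{BKT}=\frac{2T_{BKT}^2}{\epsilon_F^*}\Big[\ln(2\xi_\mu\theta_1)-\frac12-2u\Big].\tag{29}
$$

The bracket is $\ln(2.2\,\theta_1)$ for the NK criterion and $\ln(0.58\,\theta_1)$ for the RG equations of Ref. [2]. The RG equations remove only a constant part of the overestimate. The logarithm comes from smooth fluctuations of the pair field.

## 6. Conclusions

Gaussian pair fluctuations, with the two infrared cutoffs (10), determine $T_{BKT}$ and the renormalized superfluid density without an adjustable parameter. For two-component atoms at a narrow resonance, Eqs. (15) and (16) give an asymptotically exact transition line from the BEC to the BCS regime, with the maximum (22). For a broad resonance, Eqs. (23)-(27) give the transition at large $N$ for every coupling.

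The NK criterion on the mean-field stiffness does overestimate $T_{BKT}$, in line with the finding of Ref. [2]. The overestimate contains a logarithm of the small parameter, which vortex renormalization with a fixed ratio of core energy to stiffness does not reproduce.

We have not solved the case $N=1$, $\Gamma=\infty$ in the middle of the crossover. Neither small parameter is available there, Eqs. (23)-(27) should not be used, and quantum Monte Carlo [9] remains the reference.

## References

1. M. G. Ries et al., Phys. Rev. Lett. **114**, 230401 (2015); P. A. Murthy et al., Phys. Rev. Lett. **115**, 010401 (2015).
2. G. Bighin and L. Salasnich, arXiv:1710.11171; Sci. Rep. **7**, 45702 (2017).
3. D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).
4. B. C. Mulkerin et al., Phys. Rev. A **96**, 053608 (2017).
5. X. Wang, Q. Chen and K. Levin, New J. Phys. **22**, 063050 (2020).
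6. X. Chen, arXiv:2612.35869.
7. D. S. Petrov, M. A. Baranov and G. V. Shlyapnikov, Phys. Rev. A **67**, 031601(R) (2003).
8. T. Hazra, N. Verma and M. Randeria, Phys. Rev. X **9**, 031049 (2019).
9. Y.-Y. He, H. Shi and S. Zhang, Phys. Rev. Lett. **129**, 076403 (2022); S. Ramachandran, S. Jensen and Y. Alhassid, arXiv:2212.14880.
10. V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).
11. P. Nikolić and S. Sachdev, Phys. Rev. A **75**, 033608 (2007); M. Y. Veillette, D. E. Sheehy and L. Radzihovsky, Phys. Rev. A **75**, 043614 (2007).
12. G. Baym et al., Phys. Rev. Lett. **83**, 1703 (1999); P. Arnold, G. Moore and B. Tomášik, Phys. Rev. A **65**, 013606 (2001).
13. N. Prokof'ev, O. Ruebenacker and B. Svistunov, Phys. Rev. Lett. **87**, 270402 (2001).
14. N. Prokof'ev and B. Svistunov, Phys. Rev. A **66**, 043608 (2002).
15. A. Larkin and A. Varlamov, *Theory of Fluctuations in Superconductors* (Oxford University Press, 2005); E. J. König et al., Phys. Rev. B **92**, 214503 (2015).
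16. P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).
17. A. J. Leggett, Phys. Rev. **140**, A1869 (1965); J. W. Serene and D. Rainer, Phys. Rep. **101**, 221 (1983).
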